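\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal affine Moser--Trudinger inequalities]{Optimal constants and extremals for\\ affine Moser--Trudinger inequalities on the Besov scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the affine Moser--Trudinger inequality of Dom\'inguez--Li--Tikhonov--Yang--Yuan with its optimal constant, and on the whole critical scale $B^{n/p}_{p,q}$, $p>n$, $1<q<\infty$. This constant was known only for $q=p$. For $q\le p$, which includes their case $q=n$, we show that extremals exist. The method also gives extremals for the critical inequality in $W^{s,n/s}$, for every $s\in(0,1)$ and on every bounded Lipschitz domain, which answers a question of Parini and Ruf. The main tools are a P\'olya--Szeg\H{o} inequality with constant one for Besov polar projection bodies and a surgery that improves concentrating sequences.
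\end{abstract}

\maketitle

\section{Introduction}

\subsection{Optimal Moser--Trudinger inequalities: An overview}

Moser's theorem \cite{Moser} says that, for $n\ge2$ and every $f\in W^1_n(\R^n)$ with\footnote{We write $\supp f=\{f\neq0\}$, $q'=q/(q-1)$ and $\Delta_hf=f(\cdot+h)-f$. The unit ball $B^n$ has volume $\omega_n$.} $0<|\supp f|<\infty$,
\begin{equation}\label{MT}\tag{MT}
\frac1{|\supp f|}\int_{\R^n}\bigg[\exp\bigg(\Big(\frac{n\omega_n^{1/n}|f|}{\|\nabla f\|_{n}}\Big)^{n'}\bigg)-1\bigg]dx\le A_n,
\end{equation}
and that no such bound holds with a number larger than $n\omega_n^{1/n}$. We let $A_n$ denote the least possible bound. Carleson and Chang \cite{CC} proved that it is attained. Flucher \cite{Flucher} and Lin \cite{Lin} obtained extremals on general bounded domains. Cianchi, Lutwak, Yang, and Zhang \cite{CLYZ} showed that \eqref{MT} survives, with the same two constants, when $\|\nabla f\|_n$ is replaced by a smaller affine invariant, a multiple of $|\Pi^*_nf|^{-1/n}$. Here $\Pi_n^*f$ is the $L^n$ polar projection body of $f$.

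Building on the fractional bodies of Haddad and Ludwig \cite{HL}, Dom\'inguez, Li, Tikhonov, Yang, and Yuan \cite{DLTYY} introduced the \emph{Besov polar projection body} $\Pi^{*,s}_{p,q}f$. Its gauge is given by
\[
\|\xi\|^{sq}_{\Pi^{*,s}_{p,q}f}=\int_0^\infty t^{-sq}\|\Delta_{t\xi}f\|_p^q\,\frac{dt}t .
\]
In the critical case $s=n/p$, $p>n$, we consider the affine energy
\[
\cE_{p,q}(f)=\omega_n^{1/p}\,\big|\Pi^{*,n/p}_{p,q}f\big|^{-1/p}.
\]
The main theorem of \cite{DLTYY} provides constants $c_n$ and $A$ such that, for $\beta>c_n$,
\begin{equation}\label{D}\tag{DLTYY}
\frac1{|\supp f|}\int_{\R^n}\bigg[\exp\bigg(\Big(\frac{|f|}{\beta(1-\frac np)^{1/n}\cE_{p,n}(f)}\Big)^{n'}\bigg)-1\bigg]dx\le A .
\end{equation}
The proof goes through wavelets and extrapolation, and does not identify the optimal $\beta$.

More is known on the diagonal $q=p$, where $B^s_{p,p}=W^{s,p}$ and, for $sp=n$,
\[
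\|f\|^p_{W^{s,p}}=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{|x-y|^{2n}}\,dx\,dy .
\]
Parini and Ruf \cite{PR} (and Iula \cite{Iula} for $n=1$) found an explicit $\alpha_{s,n}$ such that
\begin{equation}\label{PR}\tag{PR}
\sup\bigg\{\int_\Omega e^{\alpha|f|^{p'}}dx:\ f\in W^{s,p}(\R^n),\ f=0\text{ a.e. off }\Omega,\ \|f\|_{W^{s,p}}\le1\bigg\}
\end{equation}
is infinite for $\alpha>\alpha_{s,n}$. Here $\Omega$ is a bounded Lipschitz domain.\footnote{For such $\Omega$, the functions vanishing off $\Omega$ form the closure of $C_c^\infty(\Omega)$, which is the space used in \cite{PR}; see \cite[Theorem 1.4.2.2]{Grisvard}.} They asked whether $\alpha_{s,n}$ is optimal, whether the supremum is finite at the optimal exponent, and whether it is attained.

Le and Wei \cite{LW} recently answered the first two questions affirmatively, also for the affine energy $\cE_{p,p}$ and for the weights $|x|^{\lambda-n}$. Theirs is the work closest to this paper. On the third question they obtained partial results. These include attainment on balls for $n\ge2$ and $s$ close to $1$, on certain domains containing a large ball, and in the weighted problem for small $\lambda$. The Hilbert case $n=1$, $s=1/2$ is settled in \cite{MM} and, with weights, in \cite{LW}. None of these results applies to \eqref{D}, in which $q=n<p$.

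\subsection{Main results}
Throughout, $n\ge1$ and $1<q<\infty$. Outside Sections \ref{S2} and \ref{S3} we have $n<p<\infty$ and $s=n/p$. All our optimal constants are expressed through
\begin{equation}\label{kappa}
\kappa=\kappa_{p}=\big\|\Delta_{e_1}\log|\cdot|\big\|_{L^p(\R^n)}
=\bigg(2\omega_n\Gamma(p+1)\sum_{j=0}^\infty\binom{n+j-1}{j}\frac1{(n+2j)^p}\bigg)^{1/p}.
\end{equation}
In this notation $\alpha_{s,n}=n(n\omega_n\kappa^p)^{1/(p-1)}$.

\subsubsection{\textbf{The optimal affine inequality}}

\begin{thm}\label{T1}
Let
\[
A_{p,q}=\sup_f\frac1{|\supp f|}\int_{\R^n}\bigg[\exp\bigg(n\Big(\frac{\kappa|f|}{\cE_{p,q}(f)}\Big)^{q'}\bigg)-1\bigg]dx,
\]
where $f$ runs over the functions in $B^{n/p}_{p,q}$ with $0<|\supp f|<\infty$.
\begin{enumerate}
\item[\rm(i)] $A_{p,q}$ is finite. It becomes infinite if $\kappa$ is replaced by any larger number.
\item[\rm(ii)] If $q\le p$, then $A_{p,q}$ is attained by a radially decreasing function.
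\end{enumerate}
\end{thm}

For $q=n$ this is the optimal form of \eqref{D}. Moreover, nothing is lost as $p\to n+$.

\begin{thm}\label{T2}
Let $n\ge2$. The least $\beta$ for which the left-hand side of \eqref{D} is bounded in $f$ is
\[
\beta_p=n^{-1/n'}\Big(1-\frac np\Big)^{-1/n}\kappa_p^{-1}.
\]
Furthermore, $\beta_p\to(2/n)^{1/n'}\omega_n^{-1/n}$ and $A_{p,n}\to A_n$ as $p\to n+$.
\end{thm}

\begin{rem}
It is shown in \cite{DLTYY} that $(1-\frac np)\cE_{p,n}(f)^n\to\omega_n/(n|\Pi^*_nf|)$ for $f\in C^2_c$. For such $f$, Theorems \ref{T1} and \ref{T2} therefore give in the limit the inequality of \cite{CLYZ} with both of its optimal constants.
\end{rem}

\subsubsection{\textbf{Euclidean Besov norms}}
A non-optimal inequality for the classical seminorm of $B^{n/p}_{p,n}$ (see Section \ref{S2}) is also derived in \cite{DLTYY}. For this seminorm we obtain extremals for every $q$, even with singular weights.

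\begin{thm}\label{T3}
Let $0<\lambda\le n$. The supremum of
\[
\frac1{|\supp f|^{\lambda/n}}\int_{\R^n}\bigg[\exp\bigg(\lambda\Big(\frac{\kappa|f|}{2^{1/p}\|f\|_{B^{n/p}_{p,q}}}\Big)^{q'}\bigg)-1\bigg]|x|^{\lambda-n}\,dx
\]
over $f\in B^{n/p}_{p,q}$ with $0<|\supp f|<\infty$ is finite and attained. It becomes infinite if $\kappa$ is replaced by any larger number.
\end{thm}

\subsubsection{\textbf{Extremals on general domains}}
The next result is the fractional counterpart of the theorems of Flucher and Lin. It answers the remaining question of Parini and Ruf.

\begin{thm}\label{T4}
Let $n\ge1$, $0<s<1$, $p=n/s$, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. Then the supremum \eqref{PR} with $\alpha=\alpha_{s,n}$ is attained.
\end{thm}

Table \ref{Tab} compares these statements with the earlier ones. We do not decide whether $A_{p,q}$ is attained when $q>p$.

\begin{table}[ht]
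\centering\small
\begin{tabular}{l|c|c}
 & \cite{LW,MM} & This paper\\\hline
Optimal constant, endpoint included & $q=p$ & all $q$\\
Affine extremals & $q=p$, special $s$ & $q\le p$, all $s$\\
Euclidean extremals on balls & $q=p$, special $(s,\lambda)$ & all $q,s,\lambda$\\
Extremals for \eqref{PR} & special $(s,\Omega)$ & all $s,\Omega$
\end{tabular}
\vspace{2mm}
\caption{Optimal fractional Moser--Trudinger inequalities.}\label{Tab}
\end{table}

\subsubsection{\textbf{Comments on the method}}
For $q\ne p$ the energy is not a double integral, so Riesz's rearrangement inequality does not apply directly. In Section \ref{S3} we get around this by linearizing when $q<p$, and by averaging over scales when $q>p$.

Section \ref{S4} treats radial functions in logarithmic coordinates. Comparing a profile with its averages is an idea of Le and Wei \cite[Theorem 2.1]{LW}. The level set estimate is modelled on those of Moser and Adams \cite{Adams}, and the compactness alternative on that of Lions \cite{Lions}.

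The usual way to extremals is to compute the concentration level and then exceed it. We do not compute it. A concentrating function behaves like a logarithm over a long range of scales. We cut out all but about $M^2$ of these scales and glue the two ends. With the cut chosen by a hole-filling argument (cf. \cite{Widman}), this costs $O(e^{-cM})$. After renormalization the outer region gains a multiple of $M^{-2/(q-1)}$. A gain of this kind also drives the classical test function computations; see, e.g., \cite{LiRuf}.

\section{Background}\label{S2}

\subsection{Conventions}
The letters $c,C$ denote positive constants that may depend on $n,p,q,\lambda$, on $\Omega$, and on the sequence under study. They never depend on the index of that sequence or on the parameters $M,R,T$ below. We write $A\approx B$ if $cB\le A\le CB$.

\subsection{Symmetrization}
We denote by $f^\star$ the symmetric decreasing rearrangement of $|f|$, and by $E^\star$ the centered ball of measure $|E|$. We use the following facts about nonnegative functions \cite[Chapter 3]{LL}: the Hardy--Littlewood inequality $\int fg\le\int f^\star g^\star$, the bound $\|f^\star-g^\star\|_p\le\|f-g\|_p$, and Riesz's inequality
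\[
\iint f(x)k(y-x)g(y)\,dx\,dy\le\iint f^\star(x)k^\star(y-x)g^\star(y)\,dx\,dy .
\]

\subsection{Star bodies and Besov seminorms}
A star body $K$ has a gauge $\|\cdot\|_K$ that is continuous and positive off the origin, and $n|K|=\int_{\mathbb S^{n-1}}\|\xi\|_K^{-n}d\xi$. Let $0<s<1$ and $1<p<\infty$. As in \cite{DLTYY}, for $f\in L^p$ we put
\[
\omega_K(f,t)_p^p=\frac1{t^n|K|}\int_{\|h\|_K<t}\|\Delta_hf\|_p^p\,dh,\qquad
\|f\|^q_{B^s_{p,q;K}}=\int_0^\infty t^{-sq}\omega_K(f,t)_p^q\,\frac{dt}t .
\]
The index $K$ is omitted when $K=B^n$. It is standard that $\|f\|^q_{B^s_{p,q}}\approx\int|h|^{-n-sq}\|\Delta_hf\|_p^q\,dh$. If $sp=n$, Fubini's theorem gives $\|f\|^p_{W^{s,p}}=2n\omega_n\|f\|^p_{B^s_{p,p}}$.

If $0\ne f\in B^s_{p,q}$, then $\Pi^{*,s}_{p,q}f$ is a star body. Indeed, the $s$-th power of its gauge is even, $s$-homogeneous, subadditive and finite almost everywhere. Hence it is $O(|\xi|^s)$ and continuous. It is positive off the origin because $f$ has no period.

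\section{P\'olya--Szeg\H{o} inequalities for Besov polar projection bodies}\label{S3}

Let $0\neq f\in B^s_{p,q}$, and write
\[
F(h)=\|\Delta_hf\|_p^p,\qquad G(h)=\|\Delta_hf^\star\|_p^p,\qquad\theta=q/p .
\]
Following \cite{HL}, let $K$ be the dilate of $\Pi^{*,s}_{p,q}f$ of volume $\omega_n$, and put $W(h)=\|h\|_K^{-n-sq}$. Then $W^\star(h)=|h|^{-n-sq}$, and polar coordinates give
\begin{equation}\label{polar}
\int F^\theta W=n\omega_n\bigg(\frac{\omega_n}{|\Pi^{*,s}_{p,q}f|}\bigg)^{sq/n},\qquad
\int G^\theta W^\star=n\omega_n\bigg(\frac{\omega_n}{|\Pi^{*,s}_{p,q}f^\star|}\bigg)^{sq/n}.
\end{equation}

We need the known inequality (cf. \cite{AL})
\begin{equation}\label{AL}
\int Gk^\star\le\int Fk,
\end{equation}
valid for every $k\ge0$ whose positive superlevel sets have finite measure. To prove it, one may assume that $f\ge0$ and that $k$ is the indicator of a set of finite measure. Then it follows from Riesz's inequality and the identity
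\[
|a-b|^p=a^p+b^p-p(p-1)\int_0^a\int_0^b|\sigma-\tau|^{p-2}d\sigma\,d\tau\qquad(a,b\ge0).
\]
Taking $k=\mathbf 1_{tL}$ recovers the following estimate of \cite{DLTYY}:
\begin{equation}\label{PSmod}
\|f^\star\|_{B^s_{p,q}}\le\|f\|_{B^s_{p,q;L}}\qquad\text{for every star body $L$ with }|L|=\omega_n .
\end{equation}

\subsection{The case $q\le p$}
For $q=p$ the next result is due to Haddad and Ludwig \cite{HL}. For $q<p$ it removes a factor $4^q(2^n+1)$ from the corresponding inequality in \cite{DLTYY}.

\begin{thm}\label{PS}
If $q\le p$, then $|\Pi^{*,s}_{p,q}f^\star|^{-sq/n}\le|\Pi^{*,s}_{p,q}f|^{-sq/n}$.
\end{thm}

\begin{proof}
By \eqref{polar} we must show that $\int G^\theta W^\star\le\int F^\theta W$. For $\theta=1$ this is \eqref{AL}.

Let $\theta<1$ and $k=F^{\theta-1}W$. The function $F$ is continuous, positive off the origin, and tends to $2\|f\|_p^p$ at infinity. So $k$ is positive and its positive superlevel sets have finite measure. By H\"older's inequality,
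\[
\int G^\theta W^\star\le\bigg(\int Gk^\star\bigg)^\theta\bigg(\int(W^\star)^{a}(k^\star)^{-b}\bigg)^{1-\theta},\qquad a=\frac1{1-\theta},\quad b=\frac\theta{1-\theta}.
\]
By \eqref{AL}, the first integral on the right is at most $\int Fk=\int F^\theta W$. For the second one, note that
\[
\int W^ak^{-b}=ab\int_0^\infty\int_0^\infty\sigma^{a-1}\tau^{-b-1}\big|\{W>\sigma\}\setminus\{k>\tau\}\big|\,d\sigma\,d\tau
\]
and that $|E_1^\star\setminus E_2^\star|\le|E_1\setminus E_2|$. Hence $\int(W^\star)^a(k^\star)^{-b}\le\int W^ak^{-b}=\int F^\theta W$.
\end{proof}

\subsection{The case $q\ge p$}

\begin{prop}\label{PS2}
If $sp=n$ and $q\ge p$, then $2^{1/p}\|f^\star\|_{B^s_{p,q}}\le\cE_{p,q}(f)$.
\end{prop}

\begin{proof}
The measure $d\pi_t=2\omega_n^{-1}t^{-2n}\|h\|_K^n\mathbf 1_{tK}(h)\,dh$ has mass one. By Jensen's inequality,
\[
\big(2t^{-n}\omega_K(f,t)^p_p\big)^\theta=\bigg(\int\|h\|_K^{-n}F\,d\pi_t\bigg)^\theta\le\int\|h\|_K^{-sq}F^\theta\,d\pi_t .
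\]
Integrating against $dt/t$ and using \eqref{polar}, we get
\[
2^\theta\|f\|^q_{B^s_{p,q;K}}\le\frac1{n\omega_n}\int F^\theta W=\cE_{p,q}(f)^q .
\]
Now apply \eqref{PSmod}.
\end{proof}

\section{Sharp inequalities in logarithmic coordinates}\label{S4}

\subsection{The one-dimensional energy: definition and basic properties}
For $h>0$, the set $\{y:|y+e_1|>e^h|y|\}$ is a ball of radius $(2\sinh h)^{-1}$. Therefore
\begin{equation}\label{kappa2}
\big\|\Delta_{e_1}\log|\cdot|\big\|_p^p=2\omega_np\int_0^\infty\frac{h^{p-1}}{(2\sinh h)^n}\,dh,
\end{equation}
and the binomial series gives the formula in \eqref{kappa}.

Fix $0<\lambda\le n$ and let $\ell(x)=-\lambda\log|x|$. Let $a(y)\le b(y)$ be the numbers $\ell(y)$ and $\ell(y+e_1)$ in increasing order, and let $H=b-a$. We regard these as random variables for the probability measure $d\Pb=(\lambda\kappa)^{-p}H^p\,dy$. This is \emph{model} (D), for differences. In \emph{model} (M), for moduli of smoothness, we replace $(a,b)$ by $(a+\zeta,b+\zeta)$, where $\zeta$ is independent of $y$ and $\Pb(\zeta>x)=e^{-2nx/\lambda}$ for $x\ge0$. In both models $N=\max\{|a|,|b|\}$.

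For a measurable $u:\R\to\R$, set
\begin{gather*}
X_u(\tau)=\frac{u(\tau+b)-u(\tau+a)}H,\qquad m_u=\Ex X_u,\qquad g_u=(\Ex|X_u|^p)^{1/p},\\
E(u)=\int_\R g_u^q\,d\tau,\qquad J(u)=\int_0^\infty e^{|u(t)|^{q'}-t}\,dt .
\end{gather*}
We call $u$ the \emph{profile} of $f=u\circ\ell$. With $t=e^{-\tau/\lambda}$, the substitution $x=ty$ gives
\[
\lambda\kappa\,g_u(\tau)=t^{-s}\|\Delta_{te_1}f\|_p\quad\text{in (D)},\qquad
\lambda\kappa\,g_u(\tau)=2^{1/p}t^{-s}\omega(f,t)_p\quad\text{in (M)}.
\]
The second identity follows from the first because $2t^{-n}\omega(f,t)_p^p=\int_0^tr^{-n}\|\Delta_{re_1}f\|_p^p\,d(r/t)^{2n}$. Write $\mathcal N=\cE_{p,q}$ in (D) and $\mathcal N=2^{1/p}\|\cdot\|_{B^s_{p,q}}$ in (M). Then $\mathcal N(f)^q=\lambda^{q-1}\kappa^qE(u)$. If $u=0$ on $(-\infty,0]$ and $E(u)=1$, it follows that
\begin{equation}\label{dict}
\frac\lambda{n\omega_n}\int_{B^n}\exp\bigg(\lambda\Big(\frac{\kappa|f|}{\mathcal N(f)}\Big)^{q'}\bigg)|x|^{\lambda-n}dx=J(u).
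\end{equation}

Let $\cM$ be the class of nondecreasing $u:\R\to\R$ that vanish on $(-\infty,0]$. The results of this section hold in both models.

\begin{lem}\label{basic}
\begin{enumerate}
\item[\rm(i)] There is $\delta>0$ such that $\Ex e^{2\delta N}<\infty$.
\item[\rm(ii)] $g_u(\tau)\le C\int_\tau^{\tau+2n}g_u$ for every $u$ and $\tau$.
\item[\rm(iii)] If $u\in\cM$, then $u(\tau+1)-u(\tau)\le Cg_u(\tau)$.
\item[\rm(iv)] If $u\in\cM$, $E(u)<\infty$ and $x\le y$, then $\big|u(y)-u(x)-\int_x^ym_u\big|\le C\sup g_u<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $H=O(|y|^{-1})$ at infinity, and $p>n$. Moreover, $a$ and $b$ grow logarithmically at $0$, $-e_1$ and $\infty$, and $\zeta$ has an exponential tail.

(ii) In (D), average the inequality $\|\Delta_{te_1}f\|_p\le\|\Delta_{\rho te_1}f\|_p+\|\Delta_{(1-\rho)te_1}f\|_p$ over $\rho\in[\frac13,\frac23]$. Minkowski's inequality in $\zeta$ transfers the estimate to (M).

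(iii) We have $g_u(\tau)\ge m_u(\tau)\ge(u(\tau+1)-u(\tau))\,\Ex[H^{-1};\,a\le0,\,b\ge1]$. The event here has positive probability, as one sees by taking $y$ small with $|y+e_1|>1$.

(iv) The supremum is finite by (ii). Let $w(t)=\Ex\,H^{-1}\int_{t+a}^{t+b}u$. By (i) and (iii),
\[
|w(t)-u(t)|\le\Ex\big(u(t+N)-u(t-N)\big)\le C\sup g_u .
\]
By Tonelli's theorem, $w(y)-w(x)=\int_x^ym_u$.
\end{proof}

\subsection{The deficit and the endpoint estimate}
For $T\ge0$ put
\[
d_v=g_v^q-qm_v+q-1,\qquad\cD_T(v)=\int_0^Td_v+\int_{\R\setminus[0,T]}g_v^q .
\]
Since $m_v\le g_v$, we have $d_v\ge g_v^q-qg_v+q-1\ge0$.

\begin{lem}\label{stab}
If $v\in\cM$ and $E(v)<\infty$, then
\begin{equation}\label{stab1}
0\le\cD_T(v)\le2\big(E(v)-qv(T)+(q-1)T\big)+C .
\end{equation}
If $\cD_T(v)\le C_0$, then, with $C$ depending on $C_0$, we have $g_v\le C$ and
\begin{equation}\label{growth}
\begin{aligned}
v(y)-v(x)&\le C(y-x+1)&&(x\le y),\\
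v(y)-v(x)&\ge(y-x)/q'-C&&(0\le x\le y\le T).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma=\sup g_v$. Since $g_v^q\le2d_v+C$, Lemma \ref{basic}(ii) gives $\gamma^q\le C(1+\cD_T(v))$. By Lemma \ref{basic}(iv),
\[
\cD_T(v)=E(v)-q\int_0^Tm_v+(q-1)T\le E(v)-qv(T)+(q-1)T+C\gamma .
\]
The last term is at most $\frac12\cD_T(v)+C$, which proves \eqref{stab1}. The bounds \eqref{growth} follow from Lemma \ref{basic}(iii), (iv) and the inequality $m_v\ge1/q'-d_v/q$.
\end{proof}

\begin{prop}\label{end}
Let $u\in\cM$, $E(u)\le1$, and $\Lambda(t)=t-u(t)^{q'}$ for $t\ge0$. Then $\Lambda\ge-C$ and $J(u)\le C$. Moreover, for $y\ge1$,
\begin{gather}
0\le t<T,\quad\Lambda(t)\le y,\quad\Lambda(T)\le y\quad\Longrightarrow\quad\min\{t,T-t\}\le Cy,\label{two}\\
\int_{\{\Lambda>y\}}e^{-\Lambda}\le Cye^{-y}.\label{tail}
\end{gather}
\end{prop}

\begin{proof}
Given $T\ge0$, let $L=u(T)^{q'}$ and $v=L^{1/q}u$. Then $v(T)=L\ge E(v)$, so \eqref{stab1} gives
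\begin{equation}\label{DT}
0\le\cD_T(v)\le2(q-1)\Lambda(T)+C .
\end{equation}
In particular $\Lambda\ge-C$.

Let $t$ and $T$ be as in \eqref{two}. Applied at $t$, \eqref{DT} yields $(t-y)\int_t^Tg_u^q\le Cy$. Since $d_v+g_v^q\ge c$, the same inequality at $T$ yields
\[
c(T-t)\le Cy+(T+C)\int_t^Tg_u^q .
\]
If $t\ge2y$, we obtain $c(T-t)\le Cy+C(T-t)y/t$. The last term can be absorbed once $t/y$ exceeds a suitable constant. This proves \eqref{two}.

Consequently $|\{\Lambda\le y\}|\le Cy$. Summing over the sets $\{y+j<\Lambda\le y+j+1\}$ gives \eqref{tail}. Together with $\Lambda\ge-C$, this bounds $J(u)$.
\end{proof}

\subsection{Concentration}

\begin{lem}\label{conc}
Let $u_k,u\in\cM$ satisfy $E(u_k)\le1$, $u_k\to u$ a.e., and $J(u_k)\to S>1$.
\begin{enumerate}
\item[\rm(i)] If $u\not\equiv0$, then $E(u)\le1$ and $J(u)=S$.
\item[\rm(ii)] If $u\equiv0$, then along a subsequence there are $T_k\to\infty$ such that $L_k=u_k(T_k)^{q'}$ and $v_k=L_k^{1/q}u_k$ satisfy $|L_k-T_k|+\cD_{T_k}(v_k)\le C$. Moreover, for each large $M$ and all $k\ge k(M)$,
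\begin{equation}\label{mass}
\int_{T_k-M}^{T_k+M}e^{q'v_k(t)-(q'-1)L_k-t}\,dt\ge S-1-Ce^{-cM}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fatou's lemma gives $g_u\le\liminf g_{u_k}$ a.e. and $E(u)\le1$. By Lemma \ref{basic}(iii), $\int_{-\infty}^{t_0}g_u^q>0$ for some $t_0>0$. Hence there is $\vartheta<1$ with $\int_{t_0}^\infty g_{u_k}^q\le\vartheta^q$ for large $k$. By Lemma \ref{basic}(ii), (iv) and H\"older's inequality,
\[
u_k(t)\le C+t_0^{1/q'}+\vartheta t^{1/q'}.
\]
So dominated convergence applies to $J(u_k)$.

(ii) Let $\Lambda_k=t-u_k^{q'}$. By monotonicity, $u_k\to0$ locally uniformly, so $\int_0^Me^{-\Lambda_k}\to1-e^{-M}$ for every $M$. Fix $y_0\ge1$ for which the right-hand side of \eqref{tail} is less than $S-1$. Then, for each $M$ and large $k$, the set $\{\Lambda_k\le y_0\}$ meets $(M,\infty)$. This provides $T_k\to\infty$ with $-C\le\Lambda_k(T_k)\le y_0$, and \eqref{DT} gives the first claim.

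Let $M$ be large and $T_k\ge M$. By \eqref{two}, $\Lambda_k(t)>cM$ whenever $t\ge M$ and $|t-T_k|\ge M$. By \eqref{tail}, such $t$ contribute at most $Ce^{-cM}$ to $J(u_k)$. For $|t-T_k|\le M$, \eqref{growth} gives $|v_k(t)-L_k|\le CM$. Therefore, uniformly in this range,
\[
u_k^{q'}=L_k(v_k/L_k)^{q'}=q'v_k-(q'-1)L_k+o(1)\qquad(k\to\infty).
\]
This proves \eqref{mass}.
\end{proof}

\section{Gluing and existence of extremals}\label{S5}

\subsection{Two lemmas}\label{S51}
Consider pairs $(x,y)$ in $\R^n$ with $|x|>|y|$, and write $h=\ell(y)-\ell(x)$. Let $\mu$ be the image of $d\tau\otimes d\Pb(z)\otimes dO$ under the map that sends $(\tau,z,O)$ to the points $e^{-\tau/\lambda}Oz$ and $e^{-\tau/\lambda}O(z+e_1)$, listed by decreasing norm. Here $dO$ is the normalized Haar measure on $O(n)$. A change of variables gives
\[
d\mu=c\,h^p|x-y|^{-2n}\,dx\,dy .
\]
In either model, $(\ell(x),\ell(y))$ is distributed under $\mu$ as $(\tau+a,\tau+b)$ is under $d\tau\otimes\Pb$. Equivalently, it is distributed as $(\tau,\tau+H)$.

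Both marginals of $\mu$ equal the multiple $\sigma$ of $|x|^{-n}dx$ that gives mass one to each annulus
\[
U_j=\{j\le\ell<j+1\},\qquad j\in\mathbb Z .
\]
Since $|x-y|\approx|x|$ when $h\ge\frac13$, we have
\begin{equation}\label{dens}
d\mu\approx\varrho(h)\,d\sigma(x)\,d\sigma(y)\quad\text{and}\quad\int_h^\infty\varrho\le C\varrho(h)\qquad\text{for }h\ge\tfrac13,
\end{equation}
where $\varrho(h)=h^pe^{-nh/\lambda}$.

For a function $v$ on $\R^n$, put
\[
Y_v(x,y)=\frac{v(y)-v(x)}h,\qquad(v)_j=\int_{U_j}v\,d\sigma .
\]
We also set
\[
\Phi(t)=|t|^p-pt+p-1,\qquad Z_R=\{(x,y):\ell(x)<R+1,\ \ell(y)>R\}.
\]
Note that $\Phi\ge0$ and $\mu(Z_R)=1+\Ex H<\infty$.

\begin{lem}\label{glue}
Let $R\in\mathbb Z$, and let $v_1,v_2$ be bounded measurable functions with $(v_1)_R=(v_2)_R$. Put $\chi=\min\{(\ell-R)_+,1\}$ and $\tilde v=(1-\chi)v_1+\chi v_2$. Then
\[
\int_{Z_R}\Phi(Y_{\tilde v})\,d\mu\le C\int_{Z_R}\big(\Phi(Y_{v_1})+\Phi(Y_{v_2})\big)\,d\mu .
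\]
\end{lem}

\begin{proof}
The convex function $\Psi(t)=\Phi(1+t)$ satisfies $\Psi(t)\approx t^2(1+|t|)^{p-2}$. Thus $\Psi(t)\le C\sum_{i=1}^3\Psi(t_i)$ whenever $|t|\le3\sum_{i=1}^3|t_i|$. Let
\[
\psi=v_2-v_1,\qquad P=|Y_{v_1}-1|+|Y_{v_2}-1|,\qquad I=\int_{Z_R}\Psi(P)\,d\mu .
\]
It suffices to bound the left-hand side by $CI$. Note that $|Y_\psi|\le P$.

For $x,x'\in U_R$ and $y\in U_{R+2}$ we have $|\psi(x)-\psi(x')|\le3P(x,y)+3P(x',y)$. Since $(\psi)_R=0$, Jensen's inequality and \eqref{dens} give
\begin{equation}\label{poinc}
\int_{U_R}\Psi(\psi)\,d\sigma\le\int_{U_R}\int_{U_R}\Psi(\psi(x)-\psi(x'))\,d\sigma\,d\sigma\le CI .
\end{equation}

Next, $\tilde v=v_1+\chi\psi$ and $|Y_\chi|\le1$, so
\[
|Y_{\tilde v}-1|\le2P+\min\{|\psi(x)|,|\psi(y)|\}.
\]
Both marginals of $\mu$ equal $\sigma$. By \eqref{poinc}, the pairs in $Z_R$ with $x\in U_R$ or $y\in U_R$ therefore contribute at most $CI$.

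The remaining pairs satisfy $\ell(x)<R$ and $\ell(y)\ge R+1$. For $R+\frac13<\ell(z)<R+\frac23$, write
\[
\tilde v(y)-\tilde v(x)=\big(v_1(z)-v_1(x)\big)+\psi(z)+\big(v_2(y)-v_2(z)\big).
\]
As $h\ge1$, this gives $|Y_{\tilde v}(x,y)-1|\le P(x,z)+|\psi(z)|+P(z,y)$. Apply $\Psi$, average in $z$ with respect to $\sigma$, and integrate in $(x,y)$. The middle term is at most $CI$ by \eqref{poinc}. In the first term, integration in $y$ produces a weight at most $C\varrho(\ell(z)-\ell(x))$, by \eqref{dens}. Since $(x,z)\in Z_R$, this term is at most $CI$, again by \eqref{dens}. The third term is handled in the same way, integrating first in $x$.
\end{proof}

\begin{lem}\label{hole}
Let $M\ge3$ be an integer, let $C_1>0$, and let $\cT:[1,6M^2]\to[0,C_0]$ be nonincreasing. Then some integer $R\in[M^2,5M^2]$ satisfies
\[
C_1\big(\cT(R-2M)-\cT(R+2M)\big)-\cT(R+2M)\le C_0C_1\Big(\frac{C_1}{C_1+1}\Big)^M .
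\]
\end{lem}

\begin{proof}
Let $R_i=M^2+4iM$ and $t_i=\cT(R_i-2M)$. At $R=R_i$ the left-hand side equals $C_1t_i-(C_1+1)t_{i+1}$. Either this is nonpositive for some $0\le i<M$, or $t_M\le C_0(C_1/(C_1+1))^M$ and we take $i=M$.
\end{proof}

We shall also use Young's inequality in the form
\begin{equation}\label{young}
|L^{-1/q}t|^{q'}\ge q't-(q'-1)L\qquad(t\in\R,\ L>0).
\end{equation}

\subsection{Radial extremals}

\begin{thm}\label{att}
Consider model {\rm(M)}, or model {\rm(D)} with $q\le p$. Then $S=\sup\{J(u):u\in\cM,\ E(u)\le1\}$ is attained.
\end{thm}

\begin{proof}
By \eqref{PSmod} or Theorem \ref{PS}, together with the Hardy--Littlewood inequality,
\begin{equation}\label{allu}
J(u)\le S\quad\text{for every bounded $u$ with $u=0$ on $(-\infty,0]$ and $E(u)\le1$},
\end{equation}
whether or not $u$ is monotone.

We have $1<S<\infty$. By truncation and normalization there is a maximizing sequence of bounded $u_k\in\cM$ with $E(u_k)=1$. Since $u_k(t)^{q'}\le t+C$, Helly's theorem lets us assume that $u_k\to u\in\cM$ pointwise. If $u\not\equiv0$, we are done by Lemma \ref{conc}(i).

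Suppose that $u\equiv0$, and apply Lemma \ref{conc}(ii). Fix a large integer $M$, then fix $k\ge k(M)$ with $T_k\ge12M^2$, and drop the index $k$. Thus $E(v)=v(T)=L$ and $|L-T|+\cD_T(v)\le C$. We shall contradict \eqref{allu}.

\smallskip\emph{Step 1: smoothing.}
Define $\eta$ by $\eta^{p+q+1}=e^{-\delta M/p}$, and let $z(t)=\eta^{-1}\int_{t-\eta}^tv$. Then $z\in\cM$ and $v(t-\eta)\le z(t)\le v(t)$. Moreover, $X_z$ is an average of translates of $X_v$. By convexity and Lemma \ref{stab},
\[
E(z)\le L,\qquad g_z\le C,\qquad\int_1^Td_z\le C,\qquad0\le z'\le C/\eta .
\]
Put $\cT(\rho)=\int_\rho^{T-\rho}d_z$.

\smallskip\emph{Step 2: cutting.}
For an integer $R\in[M^2,5M^2]$, set
\[
D=T-2R,\qquad V=\int_R^{R+1}\big(z(t+D)-z(t)\big)\,dt,\qquad z_2=z(\cdot+D)-V .
\]
Let $\tilde z=(1-\chi)z+\chi z_2$, where $\chi(t)=\min\{(t-R)_+,1\}$. The function $z_2-z$ has mean zero on $[R,R+1]$, so $\tilde z$ is $C/\eta$-Lipschitz.

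Let $d^0=d_z$ on $(-\infty,R)$ and $d^0=d_{z_2}=d_z(\cdot+D)$ on $[R,\infty)$. We have $X_{\tilde z}(\tau)=X_z(\tau)$ if $\tau+N\le R$, and $X_{\tilde z}(\tau)=X_{z_2}(\tau)$ if $\tau-N\ge R+1$. All these variables are bounded by $C/\eta$. Hence Lemma \ref{basic}(i) gives
\begin{equation}\label{far}
|d_{\tilde z}(\tau)-d^0(\tau)|\le C\eta^{-q}e^{-\delta|\tau-R|/p}.
\end{equation}

Since $z'$ and $\tilde z'$ are integrable, $\int_\R m_z=z(\infty)$ and $\int_\R m_{\tilde z}=z(\infty)-V$. Integrate the identity $g^q=d+qm-(q-1)$ for $\tilde z$ and for $z$, and subtract. This gives
\begin{equation}\label{id}
E(\tilde z)=E(z)-qV+(q-1)D+\Theta,\qquad\Theta=\int_\R(d_{\tilde z}-d^0)-\cT(R).
\end{equation}

\smallskip\emph{Step 3: choosing the cut.}
For any profile $w$, let $\varphi_w=\Ex\,\Phi(X_w)$. Then
\[
d_w=(g_w^q-qg_w+q-1)+q(g_w-m_w),\qquad\varphi_w=(g_w^p-pg_w+p-1)+p(g_w-m_w).
\]
Thus $d_w\approx\varphi_w$ wherever $g_w\le C$.

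Let $I=[R-2M,R+2M]$. Outside the event $\{\tau+a<R+1,\ \tau+b>R\}$, the variable $X_{\tilde z}(\tau)$ equals $X_z(\tau)$ or $X_{z_2}(\tau)$. Lemma \ref{glue}, applied to $z\circ\ell$ and $z_2\circ\ell$, therefore gives
\[
\int_I\varphi_{\tilde z}\le\int_I(\varphi_z+\varphi_{z_2})+C\int_\R\Ex\big[\Phi(X_z)+\Phi(X_{z_2});\ \tau+a<R+1,\ \tau+b>R\big]\,d\tau .
\]
In the last integral, the range $\tau\notin I$ contributes at most $C\eta^{-p}e^{-\delta M}\le C\eta$. Since $g_z\le C$, we obtain
\[
\int_I\varphi_{\tilde z}\le C\big(\cT(R-2M)-\cT(R+2M)\big)+C\eta\le C .
\]
As $g_{\tilde z}\le C(1+\varphi_{\tilde z})$, Lemma \ref{basic}(ii) shows that $g_{\tilde z}\le C$ on $[R-M,R+M]$. Hence $d_{\tilde z}\le C\varphi_{\tilde z}$ on this interval. Using \eqref{far} outside it, we find
\[
\Theta\le C_1\big(\cT(R-2M)-\cT(R+2M)\big)-\cT(R+2M)+C\eta .
\]
By Lemma \ref{hole} we can fix $R$ so that $\Theta\le Ce^{-cM}$.

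\smallskip\emph{Step 4: the gain.}
Let $\tilde L=E(\tilde z)>0$. By \eqref{id},
\begin{equation}\label{Lt}
\tilde L\le L-qV+(q-1)D+Ce^{-cM}.
\end{equation}
By \eqref{growth}, $V\ge v(T-R-1)-v(R+1)\ge L-CM^2$. Since $D\le L+C$, it follows that $\tilde L\le CM^2$.

If $t\ge T-M$, then $t'=t+\eta-D\ge R+1$, and so $\tilde z(t')\ge v(t)-V$. Using \eqref{Lt} and the identities $(q'-1)q=q'$ and $(q'-1)(q-1)=1$, we get
\begin{equation}\label{shift}
q'\tilde z(t')-(q'-1)\tilde L-t'\ge q'v(t)-(q'-1)L-t-Ce^{-cM}.
\end{equation}
Finally, \eqref{growth} provides $t_0$, independent of $M$, such that $\tilde z=z\ge1$ on $[t_0,R]$.

Put $\tilde u=\tilde L^{-1/q}\tilde z$, so that $E(\tilde u)=1$. On $[0,R]$ use $e^x\ge1+x$. On $(R,\infty)$ use \eqref{young}, \eqref{shift} and \eqref{mass}. This yields
\[
J(\tilde u)\ge1-e^{-R}+cM^{-2/(q-1)}+\big(S-1-Ce^{-cM}\big).
\]
For large $M$ the right-hand side exceeds $S$, contrary to \eqref{allu}.
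\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
Both functionals are invariant under dilations of $f$ and under multiplication of $f$ by nonzero constants. We may therefore assume that $|\supp f|=\omega_n$.

For Theorem \ref{T3}, symmetrize using \eqref{PSmod} and the Hardy--Littlewood inequality. By \eqref{dict}, the problem becomes that of Theorem \ref{att} in model (M). So the supremum is finite and attained. The maximizer lies in $L^p$ because its profile satisfies $u^{q'}\le t+C$.

For Theorem \ref{T1} with $q\le p$, argue in the same way with Theorem \ref{PS}, model (D) and $\lambda=n$. This gives $A_{p,q}=S-1$ and attainment. For $q>p$, finiteness follows from Proposition \ref{PS2} and from Theorem \ref{T3} applied to $f^\star$ with $\lambda=n$.

It remains to prove optimality, which we do in both models and for all $q$. Take Moser's profiles $u_T=\min\{t_+,T\}$. Then $0\le X_{u_T}\le1$, and $X_{u_T}(\tau)=0$ unless $N\ge\operatorname{dist}(\tau,[0,T])$. By Lemma \ref{basic}(i), $E(u_T)\le T+C$. Replacing $\kappa$ by a larger number multiplies the exponent in \eqref{dict} by some $\vartheta>1$. The contribution of $t>T$ is then at least
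\[
\exp\big(\vartheta T^{q'}(T+C)^{1-q'}-T\big),
\]
which tends to infinity with $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The value of $\beta_p$ is read off from Theorem \ref{T1}(i). By \eqref{kappa2}, $(p-n)\kappa_p^p\to2^{1-n}n\omega_n$. Hence
\begin{equation}\label{klim}
n\Big(1-\frac np\Big)\kappa_p^n\to2^{1-n}n\omega_n,
\end{equation}
which gives the limit of $\beta_p$.

Now take model (D) with $\lambda=q=n$, and note that $\bar h=\Ex H=n\kappa_{p+1}^{p+1}/\kappa_p^p\to0$. Let $u\in\cM$ with $E(u)\le1$, and put $Q(t)=(u(t+H)-u(t))/H$. Since $n<p$,
\[
\Ex\int_\R Q^n\,dt=\int_\R\Ex X_u^n\,d\tau\le1 .
\]
From here we follow the proof of \cite[Theorem 2.1]{LW}. The function $w(t)=\Ex\,H^{-1}\int_t^{t+H}u$ satisfies $w\ge u$ and $w'=\Ex Q$. Moreover,
\[
w(0)^n=\bigg(\Ex\int_{-H}^0Q\bigg)^n\le\bar h^{n-1}\,\Ex\int_{-\infty}^0Q^n .
\]
Redefine $w$ on $[-\bar h,0]$ to be affine with $w(-\bar h)=0$. Then $\int_{-\bar h}^\infty|w'|^n\le1$. The radial case of \eqref{MT}, applied to the profile $w(\cdot-\bar h)$, gives $J(u)\le e^{\bar h}(1+A_n)$. Thus $\limsup A_{p,n}\le A_n$.

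Conversely, let $0\ne f\in C_c^\infty(B^n)$ be radial. From $\|\Delta_{te_1}f\|_p\le\min\{t\|\partial_1f\|_p,2\|f\|_p\}$ we get
\[
\limsup_{p\to n+}\,n\Big(1-\frac np\Big)\cE_{p,n}(f)^n\le\|\partial_1f\|_n^n=2^{1-n}\|\nabla f\|_n^n .
\]
The equality holds because $\frac1n\int_{\mathbb S^{n-1}}|\xi_1|^nd\xi$ is the volume of two balls of diameter one. By \eqref{klim},
\[
\liminf_{p\to n+}\frac{n^{1/n'}\kappa_p}{\cE_{p,n}(f)}\ge\frac{n\omega_n^{1/n}}{\|\nabla f\|_n}.
\]
By Fatou's lemma, $\liminf A_{p,n}$ is at least the left-hand side of \eqref{MT}. The supremum of the latter over such $f$ is $A_n$, by symmetrization and density.
\end{proof}

\section{Proof of Theorem \ref{T4}}

Let $q=p$ and $\lambda=n$. By scaling, we may assume that $\operatorname{diam}\Omega\le\frac12$. With the notation of Section \ref{S51}, define for functions on $\R^n$
\[
E(f)=\int|Y_f|^p\,d\mu,\qquad J(f)=1+\frac1{\omega_n}\int_{\R^n}\big(e^{|f|^{p'}}-1\big)\,dx .
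\]
For radial $f$ supported in $B^n$, these agree with $E$ and $J$ of the profile. Since $E(f)$ is a constant multiple of $\|f\|^p_{W^{s,p}}$, it follows that $E(f)=\alpha_{s,n}^{1-p}\|f\|^p_{W^{s,p}}$. In particular, $E$ is translation invariant, and $E(f^\star)\le E(f)$ by \eqref{PSmod}. We must show that
\[
S=\sup\{J(f):E(f)\le1,\ f=0\text{ a.e. off }\Omega\}\in(1,\infty)
\]
is attained.

We need a local estimate. Let $U$ be a cube or one of the annuli $U_j$. Let $v_U$ be the mean of $v$ over $U$, taken with respect to $\sigma$ for the annuli, and let $[v]_U^p=\iint_{U\times U}|v(x)-v(y)|^p|x-y|^{-2n}dx\,dy$. Then
\begin{equation}\label{loc}
\frac1{|U|}\int_U\exp\bigg(c\Big(\frac{|v-v_U|}{[v]_U}\Big)^{p'}\bigg)dx\le C .
\end{equation}
Indeed, by scaling we may take $U$ fixed, and Jensen's inequality gives $\|v-v_U\|_{L^p(U)}\le C[v]_U$. By \cite[Lemma 5.3 and Theorem 5.4]{DNPV}, $v-v_U$ extends to a function supported in a fixed ball whose $W^{s,p}(\R^n)$ norm is at most $C[v]_U$. Theorem \ref{T3} applies to this extension.

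\subsection{Reduction to a concentrating sequence}
Take a maximizing sequence of bounded functions $f_k\ge0$ with $E(f_k)=1$. The embedding of $W^{s,p}$ into $L^p$ is compact on balls \cite[Theorem 7.1]{DNPV}. So we may assume that $f_k\to f$ in $L^p$ and a.e., and then $f$ is admissible by Fatou's lemma. Since $f_k^\star\to f^\star$ in $L^p$, we may also assume that the profiles $u_k\in\cM$ of $f_k^\star$ converge a.e. to the profile of $f^\star$. If $f\ne0$, Lemma \ref{conc}(i) gives $J(f)=S$.

Suppose that $f=0$, and apply Lemma \ref{conc}(ii). Fix a large integer $M$ and then a sufficiently large $k$. Write $T=T_k$, $L=L_k$ and $v=L^{1/p}f_k$. Then $E(v)=L$, $|L-T|\le C$, and the profile of $v^\star$ equals $L$ at $T$. By \eqref{mass}, \eqref{growth} and equimeasurability,
\begin{equation}\label{mass2}
\frac1{\omega_n}\int_{\{v\ge L-CM\}}e^{p'v-(p'-1)L}\,dx\ge S-1-Ce^{-cM}.
\end{equation}

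\subsection{The center of concentration}
Let $v^-=\min\{v,L-1\}$ and $z=\min\{(v-L+1)_+,1\}$. Then $|Y_v|\ge|Y_{v^-}|+|Y_z|$, so $E(v^-)+E(z)\le L$. Applying \eqref{stab1} to the profile of $(v^-)^\star$ gives
\[
E(v^-)\ge p(L-1)-(p-1)T-C\ge L-C .
\]
Hence $E(z)\le C$. Also, $z=1$ on a set of measure at least $\omega_ne^{-T}$.

We now use a covering argument in the spirit of Lieb \cite{Lieb}. Tile $\R^n$ by cubes $Q$ of volume $e^{-T}$, and suppose that $|Q\cap\{z>0\}|\le\varepsilon|Q|$ for each of them. By the Cauchy--Schwarz inequality and \eqref{loc},
\[
\frac1{|Q|}\int_Qz^p\le\varepsilon^{1/2}\bigg(\frac1{|Q|}\int_Qz^{2p}\bigg)^{1/2}\le C\varepsilon^{1/2}\bigg([z]_Q^p+\frac1{|Q|}\int_Qz^p\bigg).
\]
For small $\varepsilon$ we absorb the last term and sum over $Q$. This gives $\omega_n\le C\varepsilon^{1/2}$, which is false if $\varepsilon$ is small enough. So some cube $Q$ contains a set $G$ with $|G|\ge ce^{-T}$ on which $v>L-1$.

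Move the origin to a point of $Q\cap\Omega$. Then $\Omega\subset B^n$. Changing $T$ by a bounded amount, we may assume that $T$ is an integer and that $G\subset\{\ell\ge T+1\}$.

\subsection{Comparison with the logarithm}
Put $\gamma_j^p=\int_{\{x\in U_j\}}|Y_v|^p\,d\mu$ and $\gamma=\sup_j\gamma_j\le L^{1/p}$. The formula for $d\mu$ shows that $[v]_{U_j}\le C\gamma$ and
\begin{equation}\label{pair}
e^j\int_{U_j}\int_{\{\ell\ge j+1\}}|v(x)-v(y)|^p\,dy\,d\sigma(x)\le C\gamma^p .
\end{equation}
Restricting $y$ to $U_{j+1}$, or to $G$ when $j=T$, we obtain
\begin{equation}\label{osc}
\|v-(v)_j\|_{L^p(U_j,\sigma)}+|(v)_{j+1}-(v)_j|\le C\gamma,\qquad(v)_T\ge L-1-C\gamma .
\end{equation}

Let $\bar v(t)$ be the mean of $v$ over the sphere $\{\ell=t\}$. By the rotation invariance of $\mu$,
\begin{equation}\label{flux}
w_v(t):=\int_{\{\ell(x)<t\}}Y_v\,d\mu=\Ex\int_{-\infty}^t\frac{\bar v(\tau+H)-\bar v(\tau)}H\,d\tau=\Ex\,\frac1H\int_t^{t+H}\bar v .
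\end{equation}
The first integral converges absolutely, because $Y_v\in L^p(\mu)$ vanishes unless $\ell(y)>0$, and $\mu\{\ell(x)<t,\ \ell(y)>0\}<\infty$.

By \eqref{flux}, $\int_j^{j+1}w_v$ is an average of $\bar v(j+t)$, $t\ge0$, against a probability density bounded by $\Pb(H\ge t-1)\le Ce^{-\delta t}$. By \eqref{osc}, this average differs from $(v)_j$ by at most $C\gamma$. It differs from $w_v(j)$ by at most $\gamma_j$. Hence
\begin{equation}\label{wv}
|w_v(j)-(v)_j|\le C\gamma\qquad(j\in\mathbb Z).
\end{equation}

Let $d\nu=\Phi(Y_v)\,d\mu$ and
\[
\cD=\nu\{0\le\ell(x)<T\}+\int_{\{\ell(x)\notin[0,T)\}}|Y_v|^p\,d\mu=L-p\big(w_v(T)-w_v(0)\big)+(p-1)T .
\]
Since $(v)_{-1}=0$, \eqref{osc} and \eqref{wv} give $\cD\le C+C\gamma$. On the other hand, $|t|^p\le2\Phi(t)+C$ gives $\gamma^p\le2\cD+C$. Therefore $\gamma+\cD\le C$. Using also $\cD\ge0$ and $t\ge1/p'-\Phi(t)/p$, we conclude that
\begin{equation}\label{growth2}
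|(v)_0|+|(v)_T-L|\le C,\qquad(v)_j-(v)_i\ge\frac{j-i}{p'}-C\quad(0\le i\le j\le T).
\end{equation}

This has two consequences. First, the origin stays away from $\partial\Omega$. Indeed, suppose that the ball $\{\ell\ge j+2\}$ is not contained in $\Omega$. The Lipschitz condition then gives $|\{\ell\ge j+1\}\setminus\Omega|\ge ce^{-j}$, and so $(v)_j\le C$ by \eqref{pair}. In view of \eqref{growth2}, there is $j_0$, independent of $M$ and $k$, such that
\begin{equation}\label{j0}
(v)_{j_0}\ge1\qquad\text{and}\qquad\{\ell\ge j_0+2\}\subset\Omega .
\end{equation}

Second, by \eqref{loc} and \eqref{growth2},
\[
\int_{U_j}e^{2p'(v-L)}\,dx\le Ce^{-j}e^{-2(T-j)}\qquad(0\le j\le T).
\]
On the domain of integration in \eqref{mass2}, the integrand is at most $e^{L+CM}e^{2p'(v-L)}$. So the annuli with $j\le T-M^2$ contribute at most $Ce^{CM-M^2}$ to that integral. Thus
\begin{equation}\label{mass3}
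\frac1{\omega_n}\int_{\{\ell\ge T-M^2+1\}}e^{p'v-(p'-1)L}\,dx\ge S-1-Ce^{-cM}.
\end{equation}

\subsection{The surgery}
For an integer $R\in[M^2,5M^2]$, put
\[
D=T-2R,\qquad V=(v)_{T-R}-(v)_R,\qquad v_1=v,\qquad v_2(x)=v(e^{-D/n}x)-V .
\]
Let $\tilde v$ be as in Lemma \ref{glue}. It equals $v$ on $\{\ell\le R\}$, so it vanishes off $\Omega$ by \eqref{j0}. Off $Z_R$ we have $Y_{\tilde v}=Y_v$ or $Y_{\tilde v}=Y_{v_2}$. Hence Lemma \ref{glue} shows that $\tilde L=E(\tilde v)$ is finite.

Since $Y_{\tilde v}=Y_{v_2}$ for $\ell(x)\ge R+1$, and $\mu$ is dilation invariant,
\[
\tilde L-L=\int_{\{\ell(x)<R+1\}}|Y_{\tilde v}|^p\,d\mu-\int_{\{\ell(x)<T-R+1\}}|Y_v|^p\,d\mu .
\]
By \eqref{flux}, $w_{\tilde v}(R+1)=w_v(T-R+1)-V$. Writing $|t|^p=\Phi(t)+pt-(p-1)$, we arrive at
\begin{gather*}
\tilde L=L-pV+(p-1)D+\Theta,\\
\Theta=\int_{Z_R}\big(\Phi(Y_{\tilde v})-\Phi(Y_v)\big)\,d\mu-\nu\{R+1\le\ell(x)<T-R+1\}.
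\end{gather*}
Let $\cT(\rho)=\nu\{\rho\le\ell(x)<T-\rho\}\le\cD$. By Lemma \ref{glue},
\[
\Theta\le C_1\big(\nu(Z_R)+\nu(Z_{T-R})\big)-\cT(R+2M).
\]

By \eqref{osc} and \eqref{dens}, $\nu(U_i\times U_l)\le C\varrho(l-i)$ for $l\ge i+2$. So for every $j$, the pairs in $Z_j$ with $\ell(x)<j-2M$ have $\nu$-measure at most $Ce^{-cM}$. It follows that
\[
\nu(Z_R)+\nu(Z_{T-R})\le\cT(R-2M)-\cT(R+2M)+Ce^{-cM}.
\]
By Lemma \ref{hole} we can fix $R$ with $\Theta\le Ce^{-cM}$. By \eqref{osc} and \eqref{growth2} we have $V\ge L-CM^2$, and therefore $0<\tilde L\le CM^2$.

For $\ell(x)\ge R+1$,
\[
p'\tilde v(x)-(p'-1)\tilde L=p'v(e^{-D/n}x)-(p'-1)L-D-(p'-1)\Theta .
\]
On changing variables, the Jacobian $e^D$ cancels the factor $e^{-D}$. Since $R\ge M^2$, \eqref{mass3} gives
\[
\frac1{\omega_n}\int_{\{\ell\ge R+1\}}e^{p'\tilde v-(p'-1)\tilde L}\,dx\ge S-1-Ce^{-cM}.
\]

The function $\tilde f=\tilde L^{-1/p}\tilde v$ is admissible. On $U_{j_0}$ use $e^x-1\ge x$ and \eqref{j0}. On $\{\ell\ge R+1\}$ use \eqref{young} and the last estimate. We obtain
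\[
J(\tilde f)\ge1+cM^{-2/(p-1)}+\big(S-1-Ce^{-cM}\big)-e^{-R-1}.
\]
For large $M$ this exceeds $S$, a contradiction. Hence $f\ne0$, and $f$ is a maximizer. \qed

\end{document}
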